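\documentclass[aps,prl,twocolumn,floatfix,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{f_{\textrm s}}
\newcommand{\Yth}{Y_{\textrm{th}}}
\newcommand{\gE}{\gamma_{\textrm E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Stable Opto-Mechanical Structures in Cold Atoms at Arbitrarily Weak Pump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Self-trapping of red-detuned light and cold atoms in a planar ring cavity is analyzed in the purely opto-mechanical model. Patterns are known to grow from the flat state above a threshold intensity inversely proportional to the atomic density, and solitons have been found numerically somewhat below it. We prove that in this model stable structures need no minimum pump. For any density, temperature and pump intensity, a sufficiently large cavity detuning supports two-dimensional filaments and hexagonal lattices of filaments. When atomic diffusion is slow, the filaments are linearly stable, and the lattices are linearly stable against perturbations of their own period. The pump that suffices is found in closed form. It is proportional to the density and inversely proportional to the cavity detuning. The price is an exponentially narrow core.
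\end{abstract}
\maketitle

% ======= INTRODUCTION =======
Self-organization in a dissipative medium normally requires a minimum drive, below which losses and diffusion erase any spatial structure~\cite{CrossHoh}. In cold atomic gases this drive can be small, because dipole forces bunch the atoms and the bunched atoms refract the light. Tesio \emph{et al.}~\cite{Tesio12} showed that this feedback alone destabilizes a plane wave in a ring cavity, and calculated the threshold. Their simulations produced hexagonal patterns, much less robust for red than for blue detuning, and they anticipated the existence of stable single filaments. Opto-mechanical self-structuring was later observed with a single feedback mirror~\cite{Labeyrie14}, and the theory was extended to undamped~\cite{Tesio14} and quantum degenerate~\cite{Robb15} gases. In all these cases the threshold rises as the density is reduced.

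Structures can also survive below the instability threshold. Dissipative solitons were found in simulations of the cavity model~\cite{Tesio13}, and have been reported at about two thirds of the threshold intensity for red detuning and about one half for blue detuning~\cite{Baio22}. A weakly nonlinear theory describes the subcritical branches of the single-mirror scheme~\cite{Baio21}. To our knowledge, the existence and stability of red-detuned filaments in the cavity have not been proved. An obstacle is that the Boltzmann response of the density focuses more strongly than a Kerr nonlinearity. Stable beams have been predicted in saturable atoms~\cite{Saffman08}, but in suspensions of linear scatterers this response leads to collapse~\cite{ElGanainy07,Man13}.

In contrast, we show that a cavity can arrest the collapse of linear scatterers, and that the resulting filament can be sustained by an arbitrarily weak pump. In two dimensions even a small number of atoms, if tightly bunched, guides a mode that is resonant with the pump. The field on the axis of this mode is logarithmically enhanced, and can hold the bunch together. If the mode lies just beyond resonance, any further contraction detunes it, dims the light and weakens the trap. Self-trapping through a collective shift of the resonance is known for a single fixed cavity mode~\cite{Dombi21}. Here the atoms create the mode as well.

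% ======= MODEL AND RESULT =======
We consider the dispersive, low-saturation model of Ref.~\cite{Tesio12}, its Eqs.~(4), for red atomic detuning $\Delta<0$. The intra-cavity field $f$ and the plane-wave pump $y$ are measured in units of $\sqrt{(1+\Delta^2)/|\sigma|}$, where $\sigma=\hbar\Gamma\Delta/4k_{\textrm B}T$. Then $|f|^2$ is the depth of the dipole potential in units of $k_{\textrm B}T$, and
\begin{subequations}\label{eq:model}
\begin{align}
\dot f&=-(1+i\theta)f+y-i\gamma nf+i\nabla^2f\,,\\
\dot n&=D\nabla\cdot\left(\nabla n-n\nabla|f|^2\right).
\end{align}
\end{subequations}
Here $\nabla$ acts in the transverse plane, $n$ is the relative density, $D$ the diffusion constant and $\theta$ the cavity detuning. The linear dispersion $\gamma<0$ is proportional to the mean density. We write $Y=|y|^2$ and $\Theta=\theta+\gamma$. The flat state $n=1$, $f=\fs$ has $|\fs|^2=Y/(1+\Theta^2)$. The instability of Ref.~\cite{Tesio12} requires $|\fs|^2\ge1/|\gamma|$, and hence, whatever the cavity detuning,
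\begin{equation}
Y\ge\Yth=1/|\gamma|\,.\label{eq:old}
\end{equation}

Our result is the following. Let $\gE$ be Euler's constant, $c_1=e^{1-2\gE}\simeq0.857$ and $c_2=4c_1/e^2\simeq0.464$. Fix $\gamma_0>0$ and $0<d<1$. There is a $\Theta_0$ such that, whenever $0<|\gamma|\le\gamma_0$, $\Theta\ge\Theta_0$ and
\begin{equation}
(1+d)\,c_1\frac{|\gamma|}{\Theta}\le Y\le(1-d)\,c_2\,|\gamma|\,\Theta\,,\label{eq:window}
\end{equation}
three statements hold.

(i) Eqs.~(\ref{eq:model}) have a smooth, radial, stationary filament which tends exponentially to the flat state.

(ii) There is a $D_0>0$, depending on $\gamma$, $\Theta$ and $Y$, such that the filament is linearly stable for $0<D<D_0$. By this we mean that the $L^2$ spectrum of the linearization lies in $\{\re\lambda<0\}\cup\{0\}$, and that the only zero modes are the translations.

(iii) For every sufficiently large spacing there is a stationary hexagonal lattice of filaments with mean density $1$. For small $D$ it is linearly stable, in the same sense, against perturbations which have the lattice periodicity and conserve the number of atoms.

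The window~(\ref{eq:window}) contains any given $Y>0$ once $\Theta$ is large enough. Its lower edge is a fraction $c_1\gamma^2/\Theta$ of the threshold~(\ref{eq:old}), and it \emph{decreases} with decreasing density.

To prove these statements we multiply lengths by $\sqrt\Theta$ and time by $\Theta$, which leaves $D$ unchanged, and set
\begin{gather*}
s=1/\Theta\,,\quad\beta=|\gamma|s\,,\quad\rho=\beta n\,,\quad V=\rho-\beta\,,\\
H=1-\nabla^2-V\,,\quad k=\sqrt{1-is}\,.
\end{gather*}
The field equation becomes $\dot f=-(s+iH)f+sy$. A stationary state is obtained from any solution of
\begin{equation}
(H-is)f=k^2\fs\,,\qquad\rho=\Lambda e^{|f|^2},\label{eq:stat}
\end{equation}
with $\Lambda=\beta e^{-|\fs|^2}$. The modulus of $\fs$ is fixed by $Y$, and Eq.~(\ref{eq:window}) gives $|\fs|^2\le c_2\beta$. Its phase is free, since a global rotation restores the phase of the pump. Below, $C$, $O(\cdot)$ and $o(\cdot)$ refer to $\Theta\to\infty$, uniformly in $\gamma$ and $Y$. Constants $C'$ may depend on the filament, but not on $D$ or $\lambda$.

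% ======= THE CORE =======
We begin with the core of the filament, where the field is close to the radial solution of $-\nabla^2u=\Lambda ue^{u^2}$ with $u(0)=F\gg1$. This is the Moser--Trudinger equation, whose expansion about the Liouville profile is well known~\cite{Malchiodi14,Mancini17,Martinazzi22}. We rederive the part that we need. Put
\begin{equation}
\eps=F^{-2},\quad a^2=\frac{4\eps}{\Lambda}e^{-1/\eps},\quad\zeta=\ln\frac ra\,,\quad u=F+\frac\eta F\,,\label{eq:scales}
\end{equation}
and let a prime on a function denote $d/d\zeta=r\,d/dr$. Then
\begin{equation}
\eta''=-4(1+\eps\eta)\,e^{2\zeta+2\eta+\eps\eta^2},\qquad\eta(-\infty)=0\,.\label{eq:eta}
\end{equation}
To make $\eps\ge0$ a regular parameter we multiply the right side by a smooth nonnegative cutoff, equal to $1$ for $\eps\eta\ge-0.55$ and to $0$ for $\eps\eta\le-0.6$. The cutoff will be inactive where $u$ is used. The right side, and each of its derivatives in $\eta$ and $\eps$, is now $O(e^{2\zeta+4\eta/3})$ for $\eta\le0$.

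At $\eps=0$ the solution is $\eta_0=-\ln(1+e^{2\zeta})$. By continuity in $\eps$ and concavity in $\zeta$, we have $\eta'\le-15/8$ beyond some fixed $\zeta$ for all small $\eps$. The bound on the right side therefore becomes $O(W)$, with $W=\min(e^{2\zeta},e^{-\zeta/2})$. The $\eps$-derivatives of $\eta$ obey linear equations with equally decaying coefficients, so they grow at most linearly. Integrating twice gives
\begin{equation}
\eta=-\alpha(\eps)\zeta+b(\eps)+O(e^{-\zeta/3})\,,\qquad\zeta\ge0\,,\label{eq:far}
\end{equation}
where $\alpha$ and $b$ are smooth, $\alpha(0)=2$ and $b(0)=0$. The expansion may be differentiated in $\zeta$ and $\eps$.

Let $Q=4e^{2\zeta+2\eta+\eps\eta^2}$. Equation~(\ref{eq:eta}) implies $(\eta'^2+Q)'=2Q=-2\eta''-2\eps\eta Q$. We integrate up to the cutoff, beyond which $\eta'$ changes by an exponentially small amount. Since $\int\eta Q\,d\zeta=-2$ at $\eps=0$, we find $\alpha^2=2\alpha+4\eps+O(\eps^2)$, or $\alpha=2+2\eps+O(\eps^2)$. Thus Eq.~(\ref{eq:far}) describes the logarithmic profile $u\simeq q\ln(r_0/r)$, where $\ln r_0=\ln a+(b+1/\eps)/\alpha$ and
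\begin{equation}
q=2\sqrt\eps\,[1+O(\eps)]\,,\qquad r_0^2=\frac{4\eps}{e\Lambda}[1+O(\eps)]\,.\label{eq:qr0}
\end{equation}
Both brackets are smooth functions of $\eps$. We may therefore replace $\eps$ by the variable $z=\ln(|k|r_0e^{\gE}/2)$, which we restrict to
\begin{equation}
-1+d_1\le z\le-d_1s\,,\label{eq:z}
\end{equation}
where $d_1>0$ is small and depends only on $d$. Then $\eps=c_1\beta e^{2z}[1+o(1)]$. In particular $\eps=O(s)$, and $\ln(1/a)=1/(2\eps)+O(1)$.

We define the core as $r\le r_*=\sqrt a$. There $\eps\eta\ge-1/2+O(\eps)$, so the cutoff is indeed inactive. Let $f$ be the radial solution of Eq.~(\ref{eq:stat}) with $f(0)=F$. As long as $\phi=F(f-u)$ has modulus below $1$, it obeys $\phi''=O(W)|\phi|+O(F^2r^2)$. Integrating twice,
\[
\frac{|\phi(\zeta)|}{r^2}\le CF^2+C\int_{-\infty}^\zeta W\,\frac{|\phi|}{r^2}\,d\tilde\zeta\,.
\]
Since $W$ is integrable, Gronwall's inequality gives, throughout the core,
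\begin{equation}
|f-u|+|f'-u'|\le CFr^2.\label{eq:gronwall}
\end{equation}
At $r_*$ we thus have $f=q\ln(r_0/r_*)$ and $f'=-q$, both up to $O(a^{1/7})$.

% ======= THE TAIL AND THE MATCHING =======
In the tail, $r\ge r_*$, the difference $v=f-\fs$ obeys $(k^2-\nabla^2)v=Vf$. We write $v=pK_0(kr)+v_1$, where $K_0$ and $I_0$ are modified Bessel functions and
\begin{equation}
v_1(r)=\int_{r_*}^\infty I_0(kr_<)K_0(kr_>)\,(Vf)(\tilde r)\,\tilde r\,d\tilde r\,.\label{eq:tail}
\end{equation}
Here $r_<$ and $r_>$ are the smaller and larger of $r$ and $\tilde r$, and the real and imaginary parts of $p-q$ range over $[-\beta^2,\beta^2]$. Suppose that $|v_1|\le qe^{-r/2}$. For $r\le1$ we have $|f|\le|p|\ln(1/r)+Cq$, while $|p|^2\ln(1/r_*)=1+O(\eps)$. Hence $e^{|f|^2}\le C/r$ for $r_*\le r\le1$. With $U=\rho|f|^2$, it follows that everywhere in the tail
\begin{equation}
e^{r/2}|V|+U\le C\eps^2\left(1+r^{-1}\ln^2r\right).\label{eq:tailbound}
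\end{equation}
The right side of Eq.~(\ref{eq:tail}) is then $O(\eps^2q)$ in the norm $\sup e^{r/2}|v_1|$, and its Lipschitz constant is $O(\eps^2)$. The contraction principle gives a unique solution, which depends continuously on the parameters. At $r_*$ it has $v_1=O(\eps^2q)$ and $v_1'=O(a)$.

We now match $f$ and $f'$ at $r_*$, using $K_0(kr)=\ln(2e^{-\gE}/kr)+O(r^2\ln r)$ and $\eps^2=o(s)$. The two conditions can be written as
\begin{equation}
p-q=O(a^{1/7})\,,\qquad\frac{\fs}{q}=z-\frac{is}2+o(s)\,,\label{eq:match}
\end{equation}
with error terms continuous in $p$, $z$ and $\arg\fs$. The squared modulus of the second condition reads
\begin{equation}
Y=c_1\frac{|\gamma|}{\Theta}\,e^{2z}\left(1+4\Theta^2z^2\right)[1+o(1)]\,.\label{eq:pump}
\end{equation}

These are four real equations for $\re(p-q)$, $\im p$, $\arg\fs\in[-\pi,0]$ and $z$. By the Poincar\'e--Miranda theorem~\cite{Kulpa97}, a continuous map of a box has a zero if each component takes opposite signs on the corresponding pair of faces. This holds for $p$ because $a^{1/7}\ll\beta^2$. It holds for $\arg\fs$ because the right side of the second condition has negative imaginary part. It holds for $z$ because, for small $d_1$, the values of the right side of Eq.~(\ref{eq:pump}) at the two ends of the range~(\ref{eq:z}) enclose the window~(\ref{eq:window}). This proves (i).

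For later use we collect some consequences of Eqs.~(\ref{eq:eta}), (\ref{eq:gronwall}) and (\ref{eq:tailbound}). In the core $r^2\rho=\eps Q[1+o(1)]\le C\eps W$. With $U_0=8a^2/(a^2+r^2)^2$ we therefore have, in the whole plane,
\begin{subequations}\label{eq:facts}
\begin{gather}
|V|\le C\eps/r^2,\qquad\sqrt{2\rho}\,f=\sqrt{U_0}+o(1)(1+1/r)\,,\label{eq:pointwise}\\
\int V\sim\int|V|\sim4\pi\eps\,,\qquad\int|v|^2\sim\pi q^2.\label{eq:integrals}
\end{gather}
\end{subequations}
The tail contributes only $O(\eps^2)$ to $\int|V|$.

% ======= TWO EIGENVALUE ESTIMATES =======
Stability rests on two properties of the waveguide formed by the atoms. The first is that its mode lies beyond resonance. Equation~(\ref{eq:stat}) gives $(H-is)v=V\fs$, and also
\[
\int Vv=k^2\!\int v-\fs\!\int V=2\pi q\,[1+O(\eps)]\,.
\]
By Eqs.~(\ref{eq:z}) and (\ref{eq:match}), $\langle v,Hv\rangle=\re(\fs\int V\bar v)\sim2\pi q^2z$. Dividing by $\int|v|^2$, we see that the lowest radial eigenvalue $-E$ of $H$ satisfies
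\begin{equation}
E\ge2|z|\,[1+o(1)]\ge d_1s\,.\label{eq:E}
\end{equation}

The second property is that, on radial functions, the spectrum of $H-2U$ below $\delta_0=1-e^{-d_1}$ consists of a single eigenvalue. By Sturm's oscillation theorem~\cite{Weidmann}, it suffices to show that the solution of $(H-2U-\delta_0)g=0$ with $g(0)=1$ has exactly one zero.

In the core we compare $g$ with $\partial_Fu$, taken at fixed $r$ and $\Lambda$, which solves the linearized Moser--Trudinger equation. The argument leading to Eq.~(\ref{eq:gronwall}) shows that the two functions, and their derivatives, differ by $O(F^2r^2)$. From Eq.~(\ref{eq:scales}),
\begin{align*}
\partial_Fu&=1+(1+\eps)\eta'-\eps\eta-2\eps^2\partial_\eps\eta\\
&=-\tanh\zeta-\eps\eta+O(\eps)\,.
\end{align*}
Since $0\le-\eps\eta\le1/2+O(\eps)$, there is no zero with $|\zeta|\ge1$. For $|\zeta|\le1$ the function is $C^1$-close to $-\tanh\zeta$. Hence $g$ has exactly one zero in the core.

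At $r_*$, differentiating Eq.~(\ref{eq:far}) shows that $g$ and $g'$ agree with $q_F\ln(r_1/r)$ and its derivative up to $O(a^{1/7})$. Here $q_F=dq/dF\sim-2\eps$ and, by Eq.~(\ref{eq:qr0}),
\[
\ln(r_1/r_0)=d\ln r_0/d\ln q=1+O(\eps)\,.
\]
The potential bounded in Eq.~(\ref{eq:tailbound}) has integral $O(\eps^2)$ against $r(1+\ln^2r)\,dr$ on bounded intervals. With $\kappa=e^{-d_1/2}$, variation of constants then gives
\[
g/q_F=K_0(\kappa r)+(z+1-d_1/2)\,I_0(\kappa r)+o(1)
\]
on $r_*\le r\le r_2$, for any fixed $r_2$. The coefficient of $I_0$ is at least $d_1/2$. So $g/q_F$ is positive on this interval, and increasing at $r_2$ if $r_2$ is large. Beyond $r_2$ the coefficient $\kappa^2-V-2U$ is positive and no further zero can occur, as required.

% ======= LINEAR STABILITY =======
We now perturb the filament by terms proportional to $e^{\lambda t}$, with $\re\lambda\ge0$ and density perturbation $\psi$. The operators $R^\pm_\lambda=[H\pm i(s+\lambda)]^{-1}$ have norm at most $1/s$. The perturbations of $f$ and $\bar f$ are $R^-_\lambda f\psi$ and $R^+_\lambda\bar f\psi$. Eliminating them, and setting $\nu=\lambda/D$, we obtain
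\begin{subequations}\label{eq:eig}
\begin{gather}
\nu\psi=\nabla\cdot(\rho\nabla\mu)\,,\qquad\mu=S_\lambda\psi\,,\label{eq:eiga}\\
S_\lambda=1/\rho-M_\lambda\,,\qquad M_\lambda=\bar fR^-_\lambda f+fR^+_\lambda\bar f\,.
\end{gather}
\end{subequations}

For the flat state, $\beta M_\lambda$ is a Fourier multiplier of modulus at most $2\beta|\fs|^2/s=o(1)$. The operator $\nu-\nabla\cdot\rho\nabla S_\lambda$, from the Sobolev space $\mathcal H^2$ to $L^2$, is then invertible for $\lambda\ne0$. For the filament it differs from this by a compact operator, since the second-order part is the same and the coefficients converge at infinity. By the Fredholm alternative we need only exclude eigenvalues. We use the norms $\|\phi\|_\pm^2=\int\rho^{\pm1}|\phi|^2$.

Any eigenvalue with $\re\lambda\ge0$ is slow. Indeed, multiplying Eq.~(\ref{eq:eiga}) by $\bar h$, where $h=\psi/\rho$, gives
\[
\nu\|h\|_+^2+\|\nabla h\|_+^2=\int\rho\,\nabla\bar h\cdot\nabla M_\lambda\psi\,.
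\]
The left side has modulus at least $\sqrt{2|\nu|}\,\|h\|_+\|\nabla h\|_+$. The resolvent equation gives $\|\nabla R^\pm_\lambda\|^2\le C'(1+|\lambda|)$, so the right side is at most $C'\sqrt{1+|\lambda|}\,\|h\|_+\|\nabla h\|_+$. Thus $|\nu|\le C'(1+D|\nu|)$. For small $D$ this means that $|\nu|\le C'$ and $\|S_\lambda-S_0\|\le C'|\lambda|\le C'D$.

Multiplying Eq.~(\ref{eq:eiga}) by $\bar\mu$ instead, we find
\begin{equation}
\|\nabla\mu\|_+^2+\nu\langle\mu,\psi\rangle=0\,.\label{eq:energy}
\end{equation}
Perturbations even and odd under $\mathbf x\to-\mathbf x$ decouple. We shall use Hardy's inequality, $l^2\int|\phi|^2/r^2\le\int|\nabla\phi|^2$, valid when $\phi$ contains only angular harmonics of order at least $l$. It holds with any radial weight, since it uses only the angular derivative.

For even perturbations we claim that
\begin{equation}
\re\langle\psi,S_0\psi\rangle\ge\|\psi\|_-^2/C'.\label{eq:even}
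\end{equation}
The left side equals $\|\psi\|_-^2-\langle f\psi,Gf\psi\rangle-\langle\bar f\psi,G\bar f\psi\rangle$, with $G=H/(H^2+s^2)$. It therefore suffices to find, for each angular harmonic, a $\delta$ such that $G\le(H-\delta)^{-1}$ and such that the spectrum of the Birman--Schwinger operator~\cite{ReedSimon}
\[
B=\sqrt{2U}\,(H-\delta)^{-1}\sqrt{2U}
\]
stays below $1$, uniformly in the harmonic. For harmonics of order $2$ or more we take $\delta=0$. Equation~(\ref{eq:pointwise}), Hardy's inequality and $r^2U_0\le2$ give $H>0$ and $2U\le[1/2+o(1)]H$, so that $B\le1/2+o(1)$.

For radial functions we take $\delta=s^2/E$, which is $o(1)$ by Eq.~(\ref{eq:E}). Since $H\ge H-2U$, the radial spectrum of $H$ lies in $\{-E\}\cup[\delta_0,\infty)$. The inequality $G\le(H-\delta)^{-1}$ is clear on $[\delta_0,\infty)$, and is an equality at $-E$. For $0\le\tau\le1$, the operator $H-\delta-2\tau U$ has one eigenvalue below $-E$, and the rest of its spectrum lies at or above $\delta_0-\delta>0$. It is therefore invertible, and so is $1-\tau B$. Thus $B$ has no spectrum in $[1,\infty)$, which proves Eq.~(\ref{eq:even}).

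For small $D$ the same bound holds for $S_\lambda$. If $\lambda\ne0$, Eq.~(\ref{eq:energy}) gives $\re\langle\mu,\psi\rangle\le0$, and hence $\psi=0$. Collapse, evaporation and splitting of the filament are thereby excluded at the linear level.

% ======= ODD PERTURBATIONS =======
Odd perturbations need more care. They include the translations, $S_0\nabla\rho=0$, and since $S_0$ is not self-adjoint the filament might start to drift. On odd functions, Hardy's inequality and Eq.~(\ref{eq:pointwise}) give $R_0^\pm=(1-\nabla^2)^{-1}+o(1)$ as maps from $\mathcal H^{-1}$ to $\mathcal H^1$. Hence, in operator norm,
\[
\sqrt\rho\,S_0\sqrt\rho=1-\sqrt{U_0}\,(1-\nabla^2)^{-1}\sqrt{U_0}+o(1)\,.
\]
The subtracted operator is nonnegative and at most $\sqrt{U_0}(-\nabla^2)^{-1}\sqrt{U_0}$. Stereographic projection turns the eigenvalue problem of the latter into that of the Laplacian on the sphere, so its eigenvalues are $2/[m(m+1)]$, $m\ge1$. The eigenvalue $1$ belongs to the two functions $e_j=\sqrt{U_0}\,x_j/(a^2+r^2)$, and all others are at most $1/3$.

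Fix a large constant $A$, and call an odd function $w$ centered if $\int_{r<Aa}e_jw/\sqrt\rho=0$ for $j=1,2$. Almost all the norm of $e_j$ lies in $r<Aa$. For centered $w$ and small $D$ it follows that
\begin{equation}
\langle w,S_\lambda w\rangle/\|w\|_-^2\ \ \text{lies within $o(1)$ of }[\tfrac12,1]\,.\label{eq:odd}
\end{equation}
By Eq.~(\ref{eq:gronwall}), $\rho$ is strictly decreasing for $r<Aa$. Every odd perturbation can thus be written as $\psi=w+\psi_0$, with $w$ centered and $\psi_0=\mathbf c\cdot\nabla\rho$. Note that $\|S_\lambda\psi_0\|_+$ and $\|(S_\lambda-S_0)^*\psi_0\|_+$ are at most $C'D|\nu\mathbf c|$. We need three estimates.

The first controls the displacement $\mathbf c$. We test Eq.~(\ref{eq:eiga}) with $X=\chi(r)\,\bar{\mathbf c}\cdot\mathbf x/|\mathbf c|$, where $\chi$ is a fixed cutoff equal to $1$ for $r\le1$. By Eq.~(\ref{eq:integrals}), $\int X\psi_0\sim-4\pi\eps|\mathbf c|$ and $\|X\|_++\|\nabla X\|_+\le C\sqrt\eps$. Therefore
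\begin{equation}
\sqrt\eps\,|\nu\mathbf c|\le C\left(|\nu|\,\|w\|_-+\|\nabla\mu\|_+\right).\label{eq:one}
\end{equation}

The second uses a weight, following Combes and Thomas~\cite{Combes73}. Let $\omega\le1$ be a fixed smooth radial function, equal to $1$ for $r\le1$ and comparable to $1/r$ at infinity, with $\sup|\nabla\omega|/\omega$ small. Conjugation by $\omega^{\pm1}$ changes $H$ by a small operator from $\mathcal H^1$ to $\mathcal H^{-1}$, and so changes $R^\pm_\lambda$ only slightly on odd functions. By Eq.~(\ref{eq:odd}), the real part of the form of $\omega S_\lambda\omega^{-1}$ is then at least $\|\cdot\|_-^2/4$ on centered functions. We apply this to $\omega w$, using $S_\lambda w=\mu-S_\lambda\psi_0$. Hardy's inequality gives $\|\omega\mu\|_+\le C\|\nabla\mu\|_+$, so that
\begin{equation}
\|\omega w\|_-\le C\|\nabla\mu\|_++C'D|\nu\mathbf c|\,.\label{eq:two}
\end{equation}

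The third shows that a translation is almost a zero mode of the adjoint. Differentiating Eq.~(\ref{eq:stat}) gives $R_0^-f\partial_j\rho=\partial_jf$. Since $R_0^--R_0^+=2isR_0^+R_0^-$, we have the exact identity
\[
S_0^*\partial_j\rho=(M_0-M_0^*)\,\partial_j\rho=-4s\,\im\!\left(\bar fR_0^+\partial_jf\right).
\]
The norm of $\omega^{-1}\partial_jf$ in $\mathcal H^{-1}$ is at most $C\|v/\omega\|_{L^2}\le C\sqrt\eps$. Using the weighted resolvent bound, Eq.~(\ref{eq:pointwise}) and Hardy's inequality, we obtain
\begin{equation}
\|\omega^{-1}S_0^*\psi_0\|_+\le Cs\sqrt\eps\,|\mathbf c|\,.\label{eq:three}
\end{equation}

Now let $\lambda\ne0$ and $N^2=\|\nabla\mu\|_+^2+|\nu|\,\|w\|_-^2$. Equation~(\ref{eq:one}) and $|\nu|\le C'$ give $|\nu\mathbf c|\le C'N$. We expand Eq.~(\ref{eq:energy}) as
\begin{multline*}
\|\nabla\mu\|_+^2+\nu\langle S_\lambda w,w\rangle\\
=-\nu\langle w,S_\lambda^*\psi_0\rangle-\nu\langle S_\lambda\psi_0,w+\psi_0\rangle\,.
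\end{multline*}
By Eq.~(\ref{eq:odd}) and $\re\nu\ge0$, the left side has modulus at least $N^2/C$. By Eq.~(\ref{eq:three}), the right side is at most
\[
Cs\sqrt\eps\,|\nu\mathbf c|\,\|\omega w\|_-+C'D|\nu\mathbf c|\left(|\nu|\,\|w\|_-+|\nu\mathbf c|\right).
\]
In the first term we insert Eq.~(\ref{eq:one}). We then use $\|\omega w\|_-\le\|w\|_-$ in the part containing $|\nu|\,\|w\|_-$, and Eq.~(\ref{eq:two}) in the other part. The result is
\[
N^2\le(Cs+C'D)\,N^2.
\]
Taking first $\Theta$ large and then $D$ small, we conclude that $N=0$. Hence $w=0$, and $\mathbf c=0$ by Eq.~(\ref{eq:one}).

Finally, for $\lambda=0$, Eq.~(\ref{eq:energy}) makes $\mu$ constant, and therefore zero. Equations~(\ref{eq:even}) and (\ref{eq:odd}) then leave only the translations. This proves (ii).

% ======= LATTICES =======
To construct a pattern we fix the filament and work on the torus of a hexagonal lattice of spacing $L$, with $r$ the distance to the nearest lattice site. Let $\chi_1^2+\chi_2^2=1$ be a smooth radial partition, with $\chi_1=1$ for $r\le L/8$, $\chi_1=0$ for $r\ge L/4$ and derivatives of order $1/L$ or less. Suppose that $f$ and $\rho$ on the torus approach the filament uniformly as $L\to\infty$. The commutators of the resolvents with such cutoffs are at most $C'/L$. By the resolvent identity, $\langle\psi,S_0\psi\rangle$ then equals the form of the filament at $\chi_1\psi$, plus that of the flat state at $\chi_2\psi$, plus an error which vanishes relative to $\|\psi\|_-^2$ as $L\to\infty$. Thus Eqs.~(\ref{eq:even}) and (\ref{eq:odd}) hold on all large tori.

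We seek an even density of mean $\beta$ for which
\[
\Phi(\rho)=\ln\rho-\left|(H-is)^{-1}k^2\fs\right|^2
\]
is constant. As a first approximation we take $\beta+\chi_1V$, minus a constant of order $L^{-2}$ which corrects the mean. For this density, $\Phi$ differs from $\ln\Lambda$ by at most $C'/L$ in $\mathcal H^2$. The derivative of $\Phi$ is $S_0$. By Eq.~(\ref{eq:even}), its compression to even functions of zero mean has an inverse bounded in $L^2$, uniformly in $L$. The inverse is also bounded in $\mathcal H^2$, because $M_0$ maps $L^2$ to $\mathcal H^2$. The second derivative of $\Phi$ is uniformly bounded, since $\mathcal H^2$ is an algebra. The contraction principle therefore gives an exact solution within $C'/L$ of the approximation. By local uniqueness it has the hexagonal symmetry.

The proof of (ii) now applies on the torus, with $\omega$ taken constant for $r\ge L/4$. Two steps need comment. The first is the bound $\|\omega\mu\|_+\le C\|\nabla\mu\|_+$. For $r<L/4$ it follows from Hardy's inequality, as $\rho$ is within a factor $2$ of a radial function. Elsewhere it follows from Poincar\'e's inequality, since $\mu$ is odd and $\omega\le C/L$, while $\rho\le2\beta$ there and $\rho\ge\beta/2$ everywhere.

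The second is the bound on $\omega^{-1}\partial_jf$. For $r>1$ we have $(k^2-\nabla^2)\partial_jf=O(\eps^2)|\partial_jf|$. We multiply by $\omega^{-2}\partial_j\bar f$ and by the square of a cutoff that rises from $0$ to $1$ over $1<r<2$, and take the real part. This bounds the $L^2$ norm of $\omega^{-1}\partial_jf$ on $r>2$ by its norm on $1<r<2$. That norm, like the $\mathcal H^{-1}$ contribution from $r<2$, converges as $L\to\infty$ to its value for the filament, which is $O(\sqrt\eps)$. Equation~(\ref{eq:three}) follows.

For $\lambda=0$ the constant $\mu$ vanishes in the odd case. In the even case, conservation of the atom number gives $\langle\mu,\psi\rangle=0$, and Eq.~(\ref{eq:even}) applies. This proves (iii).

% ======= SCOPE =======
The cost of a weak pump is a small filament. Near the lower edge of the window~(\ref{eq:window}) we have $z\to0$, and to leading order
\begin{equation}
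Y\simeq\frac1{F^2}\simeq c_1\frac{|\gamma|}{\Theta}\,,\qquad\frac{Y}{\Yth}\simeq\frac{|\gamma|}{F^2}\,.
\end{equation}
The peak density is $n\simeq e^{F^2}$, and the core radius is $2e^{-F^2/2}/(F\sqrt{|\gamma|})$ diffraction lengths. In an experiment the paraxial approximation, saturation of the transition and interactions between the atoms will limit $F$, and so set a floor on the pump. At a given $F$ the advantage over Eq.~(\ref{eq:old}) is greatest for dilute clouds. For orientation only, at $|\gamma|=1$ and $\Theta=4$ these formulae give $Y\simeq0.2\,\Yth$ and a radius of about $0.1$ diffraction lengths. We have not estimated $\Theta_0$ or $D_0$, so these particular values are not covered by the proof.

The flat state remains linearly stable throughout the window, so the structures must be seeded. Their stability has been established at the linear level and for slow diffusion. This is the opposite limit to the instantaneous Gibbs distribution used in the simulations of Refs.~\cite{Tesio12,Baio22}. We make no claim about perturbations that displace the filaments of a lattice relative to one another.

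% ======= CONCLUSIONS =======
We have shown that, for red detuning, the opto-mechanical ring-cavity model has no minimum pump for stable transverse structure. The single filaments anticipated in Ref.~\cite{Tesio12} exist and are linearly stable in an explicit window, whose lower edge tends to zero with increasing cavity detuning or decreasing density, and they can be assembled into hexagonal lattices. Their collapse is prevented by the resonance of the self-induced waveguide, with no help from the internal degrees of freedom of the atoms. The same mechanism should therefore be available to any attractive linear scatterers which diffuse slowly inside a planar cavity.

\end{document}
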